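\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\pr}{pr}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Stable systoles, cup products, and Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonzero cup product of length $m$ yields an upper bound for a product of $m$ stable systoles. If the relevant Betti numbers are at most $b$, the constant found by V.~Bangert and M.~Katz is of order $(b\log b)^m$. We lower it to $b^{m-1}$, and we use class field towers to show that this order is optimal. In complementary dimensions we determine the best constant, up to a factor depending only on the dimension, for every closed orientable manifold of dimension at least three. It follows that two questions of Bangert and Katz, on universal inequalities in dimensions three and four, have negative answers.
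\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric on a closed manifold $X$ turns each real homology group of $X$ into a normed space, in which the integer classes form a lattice. The stable systoles are the lengths of the shortest nonzero vectors of these lattices. M.~Gromov \cite[7.4.C]{Gr1} discovered that cup products force inequalities among them which hold for all metrics, with constants depending on the Betti numbers. V.~Bangert and M.~Katz \cite{BK} gave an explicit bound for this dependence, and left open whether it is optimal.

The purpose of this paper is to find the true order of growth. Our upper bound comes from an induction on the length of the product. Its inductive step adapts the $L^2$ argument which J.~Hebda \cite{H} and Bangert and Katz \cite[Section 5]{BK} applied to two factors. Most of the work goes into the lower bounds. There we look for norms on homology in which all nonzero integer classes are long, while the cup product is a short sum of decomposable tensors. We then convert such norms into Riemannian metrics.

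We begin with the definitions. Manifolds are smooth and closed, and the manifolds called $X$ or $Y$ are connected. Given a metric $g$ on $X$, a Lipschitz $k$-chain $\sum r_i\sigma_i$ has volume $\sum|r_i|\vol_k(\sigma_i)$.

\begin{definition}
For $h\in H_k(X,\ZZ)$, let $\vol_k(h)$ be the infimum of the volumes of the integer Lipschitz cycles in $h$. For $h\in H_k(X,\RR)$, the \emph{stable norm} $\|h\|$ is the corresponding infimum over real Lipschitz cycles.
\end{definition}

We write $H_k(X,\ZZ)_\RR$ and $H^k(X,\ZZ)_\RR$ for the images of the integral groups in the real ones, and call their elements \emph{integer classes}. If $L$ is a lattice in a space with norm $\nu$, then $\lambda_1(L,\nu)$ is the least norm of a nonzero element of $L$.

\begin{definition}
The \emph{stable $k$-systole} of $g$ is
\[
\stsys_k(g)=\lambda_1\bigl(H_k(X,\ZZ)_\RR,\|\ \|\bigr).
\]
If $X$ is orientable of dimension $n$, and $b_p(X)>0$ with $0<p<n$, we put
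\[
\Sigma_p(X)=\sup_g\frac{\stsys_p(g)\,\stsys_{n-p}(g)}{\vol_n(g)} .
\]
\end{definition}

Two families of constants will occur. The Berg\'e--Martinet constant $\gamma'_r$ is the supremum of $\lambda_1(L)\lambda_1(L^*)$ over Euclidean lattices of rank $r$. Minkowski's theorem gives $\lambda_1(L)\le\sqrt r\,(\det L)^{1/r}$, and therefore
\begin{equation}\label{gamma}
\bar\gamma(b):=\max_{1\le r\le b}\gamma'_r\le b .
\end{equation}
Next, let $B(k,p)$ be the largest squared Euclidean norm of a $p$-covector of comass one in $\RR^k$. One has
\begin{equation}\label{B}
B(k,p)=B(k,k-p)\le\binom kp,\qquad B(k,2)=\lfloor k/2\rfloor ,
\end{equation}
see \cite[Section 2]{HK}, where this number is denoted by $C_{k,p}^2$.

\section{Statement of the results}

Throughout, $k_1,\dots,k_m$ are positive integers with sum $k$. We say that $X$ is \emph{of type} $(k_1,\dots,k_m)$ if $H^k(X,\RR)\ne0$ and the products $\alpha_1\cup\dots\cup\alpha_m$ with $\deg\alpha_j=k_j$ span this space. For such $X$, the main theorem of \cite[Theorem 2.1]{BK} is the inequality
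\begin{equation}\label{old}
\prod_{j=1}^m\stsys_{k_j}(g)\le C(k)\prod_{j=1}^m b_{k_j}(X)\bigl(1+\log b_{k_j}(X)\bigr)\cdot\stsys_k(g).
\end{equation}
Each factor $b(1+\log b)$ is W.~Banaszczyk's estimate for a transference constant $\Gamma_b$. This constant is the supremum, over normed lattices of rank $b$, of the first minimum times the last successive minimum of the dual.

For $\dim X=mp$ and $k_1=\dots=k_m=p$, the coefficient in \eqref{old} was later improved to
\begin{equation}\label{HK}
B(mp,p)\,B((m-1)p,p)\cdots B(2p,p)\;\Gamma_{b_p(X)}^{\,m}
\end{equation}
by T.~Goodwillie, Hebda and Katz \cite{GHK} for $p=2$, and by Hebda and Katz \cite{HK} in general. A.~Kumar \cite{Ku} has further improvements for particular manifolds, such as products of $2$-spheres. The recent flatness theorem of B.~Letwin, V.~Reis and T.~Rothvoss \cite{LRR} implies $\Gamma_b=O(b\sqrt{\log b})$. Since $\Gamma_b$ grows at least linearly, no estimate for it can bring the order of these bounds below $b^m$. We remove the logarithms and one of the Betti numbers.

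\begin{theorem}\label{A}
Let $h\in H_k(X,\ZZ)_\RR$ pair nontrivially with some product of real classes of degrees $k_1,\dots,k_m$. Then every metric $g$ on $X$ satisfies
\begin{equation}\label{A1}
\prod_{j=1}^m\stsys_{k_j}(g)\le\|h\|\prod_{j=1}^{m-1}B(k_j+\dots+k_m,k_j)\,\bar\gamma\bigl(b_{k_j}(X)\bigr).
\end{equation}
In particular, if $X$ is of type $(k_1,\dots,k_m)$, then
\begin{equation}\label{A2}
\prod_{j=1}^m\stsys_{k_j}(g)\le\frac{k!}{k_1!\cdots k_m!}\cdot\frac{\prod_j b_{k_j}(X)}{\max_j b_{k_j}(X)}\,\stsys_k(g).
\end{equation}
\end{theorem}

Thus $\Gamma_b^m$ may be replaced by $\bar\gamma(b)^{m-1}$ in \eqref{HK}. For $\CP^m$ we recover Gromov's optimal constant $m!$, cf.\ \cite[4.36]{Gr2}. For $m=2$, a bound linear in the Betti number is due to Hebda \cite[Proposition 6]{H} when $h$ is a fundamental class, and to Bangert and Katz \cite[Theorem 2.2]{BK} when the cap product with $h$ is injective.

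Our second theorem shows that \eqref{A2} has the right order.

\begin{theorem}\label{Bthm}
Let $m\ge2$, and let $2^m\le b_1\le\dots\le b_m$ be integers such that, for all $j$ and all $S\subseteq\{1,\dots,m\}$,
\begin{equation}\label{adm}
k_j=\sum_{i\in S}k_i\quad\text{implies}\quad b_j\ge\prod_{i\in S}b_i .
\end{equation}
Then there is a Riemannian manifold $(X,g)$ of type $(k_1,\dots,k_m)$ with $b_{k_j}(X)\le b_j$ for all $j$, and
\begin{equation}\label{B1}
\prod_{j=1}^m\stsys_{k_j}(g)\ge c(m)\,b_1\cdots b_{m-1}\,\stsys_k(g),
\end{equation}
where $c(m)>0$ depends only on $m$. If $2\le k_j\le\frac k2-1$ for all $j$, then $X$ can be chosen simply connected and of dimension $k$.
\end{theorem}

Condition \eqref{adm} holds if all $k_j$ are equal and all $b_j$ are equal. It is empty if no $k_j$ is a sum of one or more of the others. For arbitrary degrees $k_1\le\dots\le k_m$ it holds with $b_j=N^{k_j}$.

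For a single systole on a manifold of dimension $mp$, the bound in \cite[Theorem 2.7]{BK} has order $(b\log b)^{(m-1)/m}$. We obtain the following.

\begin{corollary}\label{C}
Let $X$ be an orientable manifold of dimension $n=mp$, $m\ge2$, on which some product of $m$ real classes of degree $p$ is nonzero. Then every metric $g$ on $X$ satisfies
\[
\stsys_p(g)\le\frac{(n!)^{1/m}}{p!}\;b_p(X)^{\frac{m-1}m}\,\vol_n(g)^{\frac1m}.
\]
For each $p\ge2$ and $m\ge2$, the function $b^{(m-1)/m}$ cannot be replaced by one which is $o(b^{(m-1)/m})$.
\end{corollary}

The restriction to $p\ge2$ is necessary. For $p=1$, Gromov's systolic inequality \cite[Appendix 2]{Gr1} gives a bound independent of $b_1(X)$.

In complementary dimensions, the linear growth exhibited in \cite{BK} comes from flat tori, whose dimension increases with the Betti number. We show that it occurs in each fixed dimension $n\ge3$, and indeed on all manifolds except those with a definite intersection form. If $n=2p$ and the intersection form on $H_p(X,\ZZ)_\RR$ is symmetric and definite, let $\rho_p(X)$ be the minimum of $|x\cdot x|$ over the nonzero integer classes. In all other cases let $\rho_p(X)=b_p(X)$.

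\begin{theorem}\label{D}
Let $X$ be an orientable manifold of dimension $n\ge3$, let $0<p<n$, and suppose $b_p(X)>0$. Then
\[
\frac1{648}\,\rho_p(X)\le\Sigma_p(X)\le B(n,p)\,\rho_p(X).
\]
If $2p\ne n$, the number $648$ can be replaced by $4e^2$.
\end{theorem}

The new part is the lower bound. For the upper bound compare \cite{H,BK} and, in the definite case, C.~LeBrun's observation recorded in \cite[Section 5]{K}.

Bangert and Katz asked whether $\stsys_1\sys_2/\vol_3$ is universally bounded on orientable $3$-manifolds, and whether $\stsys_2^2/\vol_4$ is universally bounded on orientable $4$-manifolds \cite[Questions 2.4 and 2.6]{BK}. Here $\sys_2$ is the least volume of a nonzero class in $H_2(X,\ZZ)$. This group is torsion free for an orientable $3$-manifold, so $\sys_2\ge\stsys_2$. By Theorem~\ref{D}, both answers are negative.

The theorem also gives
\[
\Sigma_2\bigl(\CP^2\#N\overline{\CP}{}^2\bigr)\ge(N+1)/648 .
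\]
The squared conformal $2$-systole dominates $\stsys_2^2/\vol_4$, see \cite[Section 7]{BK}. Hence its supremum on these manifolds also grows linearly, whereas the lower bounds of Katz \cite{K} and M.~Hamilton \cite{Ha} have order $\sqrt N$. This answers Questions 1.4 and 1.5 of \cite{K}.

In some cases our construction gives the exact constant.

\begin{theorem}\label{E}
If $X$ is $S^2\times S^2$, or a connected sum of any positive number of copies of $\CP^2$, then $\Sigma_2(X)=2$.
\end{theorem}

For the connected sums the upper bound is in \cite{BKSW}, and Question 3.7 of that paper asks whether the best constant tends to zero. For $S^2\times S^2$ the value $1$ was expected in \cite{Ku}.

We do not determine the best dependence on the degrees in \eqref{A2}. We also leave the following case open.

\begin{question}
What is the optimal order in \eqref{A2} when the bounds on the Betti numbers violate \eqref{adm}?
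\end{question}

Section 3 contains two ways of constructing metrics. We prove Theorem~\ref{A} in Section 4, and Theorem~\ref{Bthm} and Corollary~\ref{C} in Section 5. Theorem~\ref{D} is proved in Section 6 for $2p\ne n$, and in Section 7 for $2p=n$. Section 8 contains the proof of Theorem~\ref{E}.

\section{Preliminaries on norms and metrics}

We denote the Kronecker pairing by $[\ ,\ ]$, so that $[h\cap\alpha,\beta]=[h,\alpha\cup\beta]$. The lattices $H_p(X,\ZZ)_\RR$ and $H^p(X,\ZZ)_\RR$ are dual under this pairing \cite[Section 3]{BK}. The comass $\|\omega\|_\infty$ of a $p$-form is its largest value on an orthonormal $p$-frame. We use two theorems of H.~Federer \cite{F}, see also \cite[4.C]{Gr2}. For $x\in H_p(X,\RR)$,
\begin{equation}\label{dual}
\|x\|=\sup\{[x,\omega]: d\omega=0,\ \|\omega\|_\infty\le1\},
\end{equation}
and for $h\in H_p(X,\ZZ)$, with real image $h_\RR$,
\begin{equation}\label{fed}
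\|h_\RR\|=\lim_{i\to\infty}\tfrac1i\vol_p(ih).
\end{equation}

The first lemma is a variant of the Hedlund-type constructions by which I.~Babenko and F.~Balacheff \cite{BB} and M.~Jotz \cite{J} prescribe the stable norm in degree one.

\begin{lemma}\label{tubes}
Let $\nu$ be a norm on $H_p(Y,\RR)$, $p\ge1$, with dual norm $\nu^*$. Let $M_1,\dots,M_s\subset Y$ be disjoint submanifolds of positive codimension, with metrics $g_i$. Suppose that for all $i$ and all $\alpha\in H^p(Y,\RR)$, the $g_i$-harmonic form $\theta_i(\alpha)$ representing $\alpha|_{M_i}$ has comass at most $\nu^*(\alpha)$. Then $Y$ has a metric which induces $g_i$ on each $M_i$ and whose stable norm on $H_p(Y,\RR)$ is at least $\nu$.

If the normal bundles are trivial, the metric can be taken to be a product of $g_i$ with a Euclidean disc near each $M_i$.
\end{lemma}

\begin{proof}
Take disjoint closed tubular neighbourhoods $\pr_i:U_i\to M_i$, and smaller open tubes $U_i'$ with closure in the interior of $U_i$. Using connections on the normal bundles, choose a metric $g'$ on $Y$ which induces $g_i$ on $M_i$ and makes each $\pr_i$ a Riemannian submersion. For trivial bundles use product metrics on the $U_i$.

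If $\omega$ represents $\alpha$, then $\omega-\pr_i^*\theta_i(\alpha)=d\tau_i$ on $U_i$ for some form $\tau_i$. Let $\chi_i$ be a cutoff function supported in the interior of $U_i$ and equal to $1$ on $U_i'$. The representative $\omega_\alpha=\omega-\sum d(\chi_i\tau_i)$ equals $\pr_i^*\theta_i(\alpha)$ on $U_i'$. Make this choice on a basis of $H^p(Y,\RR)$ and extend it linearly.

The $g'$-comass of $\omega_\alpha$ is at most $\nu^*(\alpha)$ on $\bigcup U_i'$. By finite dimensionality it is at most $C\nu^*(\alpha)$ everywhere, with $C$ independent of $\alpha$. Multiply $g'$ by a function which is at least $1$ everywhere, equals $1$ near $\bigcup M_i$, and is at least $C^{2/p}$ outside $\bigcup U'_i$. In the new metric $\|\omega_\alpha\|_\infty\le\nu^*(\alpha)$ for all $\alpha$, and \eqref{dual} gives the claim.
\end{proof}

The hypothesis of Lemma~\ref{tubes} holds, in particular, if each $M_i$ is connected, oriented, $p$-dimensional, and of volume $\nu([M_i])$. Indeed, $\theta_i(\alpha)$ is then the volume form multiplied by $[M_i,\alpha]/\nu([M_i])$.

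The second lemma combines Babenko's pullback technique \cite{Ba} with a theorem of B.~White \cite{W}.

\begin{lemma}\label{pull}
Let $X$ be an oriented manifold of dimension $n\ge4$, let $(Y,g_Y)$ be a simply connected Riemannian manifold, and let $f:X\to Y$ be continuous. Then $X$ has a metric $g$ such that
\[
\vol_n(g)\le\vol_n(f_*[X])+1,\qquad \|x\|\ge\|f_*x\|\quad\text{for all }x\in H_p(X,\RR),\ p\ge1 .
\]
\end{lemma}

\begin{proof}
White's theorem states that, under these hypotheses, the infimum of the $n$-dimensional mapping area over Lipschitz maps homotopic to $f$ equals the least mass of an integral current in the class $f_*[X]$. This mass is at most $\vol_n(f_*[X])$. A Lipschitz map can be approximated by smooth maps uniformly and in $W^{1,n}$, and the areas then converge. So there is a smooth map $F$ homotopic to $f$ whose area is less than $\vol_n(f_*[X])+1$.

Put $g=F^*g_Y+\varepsilon g_0$, where $g_0$ is any metric on $X$. Then $F$ is $1$-Lipschitz, and $\vol_n(g)$ tends to the area of $F$ as $\varepsilon\to0$.
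\end{proof}

We shall apply Lemma~\ref{pull} to maps which multiply homology classes by a large integer. Such maps were used in systolic geometry by Katz and A.~Suciu \cite{KS} and by M.~Brunnbauer \cite{Br}.

\section{Successive cap products and proof of Theorem \ref{A}}

For $h\in H_k(X,\RR)$ consider the multilinear form
\[
T_h(\alpha_1,\dots,\alpha_m)=[h,\alpha_1\cup\dots\cup\alpha_m],\qquad\alpha_j\in H^{k_j}(X,\RR).
\]
Call $h$ \emph{admissible} for $(k_1,\dots,k_m)$ if $T_h\neq0$ and $T_h$ takes integer values on integer classes. The class $h$ itself need not be an integer class.

\begin{lemma}\label{step}
Let $m\ge2$ and $\varepsilon>0$, and let $h$ be admissible for $(k_1,\dots,k_m)$. Then there is a class $h'$, admissible for $(k_2,\dots,k_m)$, such that
\[
\stsys_{k_1}(g)\,\|h'\|\le(1+\varepsilon)^2B(k,k_1)\,\bar\gamma\bigl(b_{k_1}(X)\bigr)\,\|h\| .
\]
\end{lemma}

\begin{proof}
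Write $p=k_1$ and $B=B(k,p)$. Choose a real Lipschitz cycle $z=\sum r_i\sigma_i$ in $h$ of volume $v\le(1+\varepsilon)\|h\|$. The oriented tangent planes of the $\sigma_i$, weighted by $|r_i|$ times the volume element and reversed when $r_i<0$, define a measure $\mu$ on the bundle of oriented $k$-planes $\tau\subset TX$. It has total mass $v$, and $\int_z\phi=\int\phi(\tau)\,d\mu(\tau)$ for every $k$-form $\phi$.

For a closed $p$-form $\omega$, let $|\omega_\tau|$ be the Euclidean norm of its restriction to $\tau$, and put
\[
Q(\omega)=\frac1{Bv}\int|\omega_\tau|^2\,d\mu(\tau).
\]
By the definition of $B$,
\begin{equation}\label{Q1}
Q(\omega)\le\|\omega\|_\infty^2 .
\end{equation}
If $\eta$ is a $(k-p)$-form, then $|(\omega\wedge\eta)(\tau)|\le|\omega_\tau||\eta_\tau|\le\sqrt B\,|\omega_\tau|\,\|\eta\|_\infty$. Integrating, and using the Cauchy--Schwarz inequality and \eqref{dual}, we get
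\begin{equation}\label{Q2}
\|h\cap[\omega]\|\le Bv\,Q(\omega)^{1/2}.
\end{equation}

Let $N\subset H^p(X,\RR)$ consist of the classes $\alpha$ with $T_h(\alpha,\cdot,\dots,\cdot)=0$. This is a proper subspace defined by integer equations. Hence the integer classes project onto a lattice $\Lambda$ in the nonzero space $E=H^p(X,\RR)/N$. The dual space $E^*$ is the annihilator of $N$ in $H_p(X,\RR)$, and
\[
\Lambda^*=E^*\cap H_p(X,\ZZ)_\RR .
\]

For $a\in E$, let $|a|$ be the infimum of $Q(\omega)^{1/2}$ over all closed forms whose class projects to $a$. As a quotient of the seminorm $Q^{1/2}$, this is a seminorm satisfying the parallelogram law. If $a\ne0$, choose $\alpha_2,\dots,\alpha_m$ with $T_h(a,\alpha_2,\dots,\alpha_m)\ne0$, and let $\eta$ represent their product. By \eqref{Q2},
\[
0<|T_h(a,\alpha_2,\dots,\alpha_m)|\le Bv\,|a|\,\|\eta\|_\infty .
\]
So $|\ |$ is a Euclidean norm on $E$. Let $|\ |^*$ be its dual.

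For $x\in E^*$ and a closed form $\omega$, inequality \eqref{Q1} gives $[x,\omega]\le|x|^*\|\omega\|_\infty$. Hence $\|x\|\le|x|^*$, and $\stsys_p(g)\le\lambda_1(\Lambda^*,|\ |^*)$. A shortest nonzero vector $a\in\Lambda$ therefore satisfies
\[
\stsys_p(g)\,|a|\le\gamma'_{\dim E}\le\bar\gamma(b_p(X)).
\]
Choose a closed form $\omega$ projecting to $a$ with $Q(\omega)^{1/2}\le(1+\varepsilon)|a|$, and set $h'=h\cap[\omega]$. Then $T_{h'}=T_h(a,\cdot,\dots,\cdot)$. This form is nonzero, and it is integer valued on integer classes because $a$ has an integer lift. So $h'$ is admissible, and \eqref{Q2} gives the required estimate.
\end{proof}

We can now prove the upper bound.

\begin{restated}{Theorem \ref{A}}
Inequality \eqref{A1} holds for every integer class $h$ with $T_h\ne0$. Inequality \eqref{A2} holds on every manifold of type $(k_1,\dots,k_m)$.
\end{restated}

\begin{proof}
An integer class $h$ with $T_h\neq0$ is admissible. Apply Lemma~\ref{step} $m-1$ times. The resulting class in $H_{k_m}(X,\RR)$ is nonzero and pairs integrally with $H^{k_m}(X,\ZZ)_\RR$. It is thus a nonzero integer class, and its norm is at least $\stsys_{k_m}(g)$. Combining the $m-1$ inequalities and letting $\varepsilon\to0$, we obtain \eqref{A1}.

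If $X$ is of type $(k_1,\dots,k_m)$, then $T_h\ne0$ for every $h\ne0$, and we may take $\|h\|=\stsys_k(g)$. Order the factors so that $b_{k_m}(X)$ is the largest of the $b_{k_j}(X)$. Now \eqref{A2} follows from \eqref{gamma} and \eqref{B}.
\end{proof}

\section{Class field towers and proof of Theorem \ref{Bthm}}

We use the theorem of Golod and Shafarevich in the following form, see \cite{R}: a real quadratic field in which at least eight primes ramify has an infinite $2$-class field tower. An example is $F_1=\QQ(\sqrt{D})$ with $D=2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19$. The tower is unramified over $F_1$ at all finite and infinite places, and its Galois group is an infinite pro-$2$ group. Hence there are totally real fields
\begin{equation}\label{tower}
\QQ=F_0\subset F_1\subset F_2\subset\cdots,\qquad[F_i:\QQ]=2^i,\qquad|\operatorname{disc}F_i|\le\delta^{2^i},
\end{equation}
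where $\delta=2\sqrt D$.

It is well known that such fields provide dense lattice packings \cite{LT}. We need their ring structure as well, since it will play the role of the cup product. We write $|\ |_1$ for the $\ell^1$ norm.

\begin{lemma}\label{tensor}
Let $d_1\le\dots\le d_m$ be powers of $2$. There are lattices $L_j\subset\RR^{d_j}$ with $\lambda_1(L_j,|\ |_1)\ge d_j/\delta$, and a nonzero tensor $T\in L_1\otimes\dots\otimes L_m$ which is a sum of $d_m$ tensor products of standard basis vectors.
\end{lemma}

\begin{proof}
Let $K_j$ be the field of degree $d_j$ in \eqref{tower}. Index the standard basis $(e_\sigma)$ of $\RR^{d_j}$ by the embeddings $\sigma:K_j\to\RR$, and identify $x\in K_j$ with $\sum\sigma(x)e_\sigma$. The standard scalar product becomes the trace form. Let $L_j$ be the lattice dual to the ring of integers $\mathcal O_j$, that is, the inverse different $\mathfrak d_j^{-1}$.

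If $0\ne x\in L_j$, then $x\mathfrak d_j$ is an integral ideal. Thus $\prod_\sigma|\sigma(x)|\ge|\operatorname{disc}K_j|^{-1}\ge\delta^{-d_j}$. The inequality of arithmetic and geometric means gives $|x|_1\ge d_j/\delta$.

Put
\[
T=\sum_{\sigma:K_m\to\RR}e_{\sigma|K_1}\otimes\dots\otimes e_{\sigma|K_m}.
\]
For $a_j\in\mathcal O_j=L_j^*$ we have $T(a_1,\dots,a_m)=\operatorname{Tr}_{K_m/\QQ}(a_1\cdots a_m)\in\ZZ$. So $T$ lies in $L_1\otimes\dots\otimes L_m$. It is nonzero because $T(1,\dots,1)=d_m$.
\end{proof}

\begin{restated}{Theorem \ref{Bthm}}
If $m\ge2$ and $2^m\le b_1\le\dots\le b_m$ satisfy \eqref{adm}, then \eqref{B1} holds for some $(X,g)$ of type $(k_1,\dots,k_m)$ with $b_{k_j}(X)\le b_j$. If $2\le k_j\le\frac k2-1$ for all $j$, one can take $X$ simply connected and $k$-dimensional.
\end{restated}

\begin{proof}
Let $d_j$ be the power of $2$ with $2^{-m-1}b_j<d_j\le2^{-m}b_j$, and take $L_j$ and $T$ from Lemma~\ref{tensor}. Put $\nu_j=(\delta/d_j)|\ |_1$, so that $\lambda_1(L_j,\nu_j)\ge1$.

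\smallskip\noindent\emph{The factors.}
Let $Y_j$ be the connected sum of $d_j$ copies of $S^{k_j}\times S^{k+1}$. Its only nonzero integral homology group in degrees $1,\dots,k$ is $H_{k_j}(Y_j,\ZZ)\cong\ZZ^{d_j}$, which we identify with $L_j$.

Choose a basis $(x_\sigma)$ of $L_j\otimes\QQ$ so close to $(e_\sigma)$ that $e_\sigma=\sum_\tau c_{\sigma\tau}x_\tau$ with $\sum_\tau|c_{\sigma\tau}|\nu_j(x_\tau)\le2\nu_j(e_\sigma)$. By the Hurewicz theorem and general position, positive multiples of the $x_\sigma$ are represented by disjoint embedded spheres. Give each sphere a volume equal to the $\nu_j$-norm of its class. Lemma~\ref{tubes} provides a metric $g_j$ on $Y_j$ whose stable norm is at least $\nu_j$ and agrees with $\nu_j$ on each $x_\sigma$. Therefore
\begin{equation}\label{factor}
\stsys_{k_j}(g_j)\ge1,\qquad\|e_\sigma\|\le2\delta/d_j .
\end{equation}

\smallskip\noindent\emph{The product.}
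Let $Y=Y_1\times\dots\times Y_m$. For $1\le p\le k$ the K\"unneth formula reads
\begin{equation}\label{kun}
H_p(Y,\ZZ)=\bigoplus_S\ \bigotimes_{i\in S}L_i ,
\end{equation}
where $S$ runs over the subsets of $\{1,\dots,m\}$ with $\sum_{i\in S}k_i=p$. In particular $H_k(Y,\ZZ)=L_1\otimes\dots\otimes L_m$, and $Y$ is of type $(k_1,\dots,k_m)$. For $p=k_j$ there are fewer than $2^m$ summands. By \eqref{adm}, each has rank at most $2^{-m}b_j$. Hence $b_{k_j}(Y)\le b_j$.

Give $Y$ the product $g^t$ of the metrics $t^{2/k_j}g_j$. This rescaling multiplies the stable norm on each $L_j$ by $t$. The volume of a product of cycles is at most the product of their volumes, so \eqref{factor} yields
\begin{equation}\label{Tnorm}
\|T\|\le t^m d_m\prod_{j=1}^m\frac{2\delta}{d_j}=\frac{(2\delta)^mt^m}{d_1\cdots d_{m-1}} .
\end{equation}

We claim that for large $t$,
\begin{equation}\label{syst}
\stsys_{k_j}(g^t)\ge t\qquad(1\le j\le m).
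\end{equation}
Let $x$ be an integer class of degree $k_j$ whose $S$-component in \eqref{kun} is nonzero. If $S=\{i\}$, projection to $Y_i$ shows that $\|x\|\ge t$. Suppose $|S|\ge2$. Fix, independently of $t$ and $x$, closed forms on each $Y_i$ representing a basis of $L_i^*$. Their comasses for $g^t$ are $O(t^{-1})$. Some wedge product of these forms, one for each $i\in S$, has a nonzero integer period on $x$. Hence $\|x\|\ge t^{|S|}/C$, where $C$ is independent of $t$ and $x$. This proves \eqref{syst}.

Fix such a $t$. Since $\stsys_k(g^t)\le\|T\|$, inequalities \eqref{Tnorm} and \eqref{syst} give \eqref{B1} for $(Y,g^t)$, with the constant
\[
c_0(m)=(2\delta)^{-m}\,2^{-(m+1)(m-1)} .
\]

\smallskip\noindent\emph{Examples of dimension $k$.}
Now assume $2\le k_j\le\frac k2-1$ for all $j$. Then $k\ge6$ and $Y$ is simply connected. Let $W_j$ be a wedge of $d_j$ spheres of dimension $k_j$, and identify $H_{k_j}(W_j,\ZZ)$ with $L_j$. The homology of $P=W_1\times\dots\times W_m$ is again given by \eqref{kun}.

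The group $H_k(P,\ZZ)$ is generated by products of spheres. So $T$ is the image of the fundamental class under a map from a stably parallelized $k$-manifold to $P$. By surgery below the middle dimension \cite[Theorem 1.2]{Wa}, any such map to a finite complex is framed bordant to a $\lfloor k/2\rfloor$-connected map. We obtain a simply connected $k$-manifold $X$ and a map $f:X\to P$ with $f_*[X]=T$. Since $k_j<\lfloor k/2\rfloor$, the map $f$ induces isomorphisms on $H_{k_j}$. Thus $b_{k_j}(X)\le b_j$. Since $T\ne0$, the manifold $X$ is of type $(k_1,\dots,k_m)$.

For a positive integer $s$, choose maps $W_j\to Y_j$ inducing multiplication by $s$ on $L_j$, and let $\iota_s:P\to Y$ be their product. It acts on the $S$-summand of \eqref{kun} as multiplication by $s^{|S|}$. Hence $\iota_s\circ f$ sends $[X]$ to $s^mT$. It sends each nonzero integer class of degree $k_j$ to $s$ times a nonzero integer class. By Lemma~\ref{pull}, \eqref{syst} and \eqref{fed}, for large $s$ there is a metric $g$ on $X$ with
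\[
\stsys_{k_j}(g)\ge st,\qquad\stsys_k(g)=\vol_k(g)\le\vol_k(s^mT)+1\le2s^m\|T\| .
\]
In view of \eqref{Tnorm}, the theorem holds with $c(m)=c_0(m)/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The inequality is \eqref{A2} with all $k_j=p$. If $p\ge2$ and $m\ge3$, then $p\le\frac{mp}2-1$, and optimality follows from the last part of Theorem~\ref{Bthm}. For $m=2$ it follows from Theorem~\ref{D}, proved below, applied to connected sums of copies of $S^p\times S^p$.
\end{proof}

\section{A linear lower bound in complementary dimensions}

With two factors, random lattices can take the place of number fields.

\begin{lemma}\label{siegel}
Let $L$ be a lattice of rank $b\ge1$. There is a basis $x_1,\dots,x_b$ of $L\otimes\QQ$, with dual basis $\xi_1,\dots,\xi_b$, such that
\[
\sum_i|\xi_i(x)|>\frac b{2e}\quad\text{and}\quad\sum_i|\xi(x_i)|>\frac b{2e}
\]
for all nonzero $x\in L$ and all nonzero $\xi\in L^*$.
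\end{lemma}

\begin{proof}
The case $b=1$ is trivial. For $b\ge2$, Siegel's theorem \cite{Si} says that the mean number of nonzero points of a random lattice of determinant one in a Borel set equals the volume of that set. The closed $\ell^1$ ball of radius $b/(2e)$ has volume $(b/e)^b/b!<1$. Lattice points occur in pairs $\pm x$, so the ball contains a nonzero one with probability less than $\frac12$.

The dual lattice has the same distribution. Hence some lattice and its dual both meet the ball only at the origin. This gives a real basis with the required properties. The conditions are open, so the basis can be taken rational.
\end{proof}

\begin{restated}{Theorem \ref{D} for $2p\ne n$}
Let $X$ be orientable of dimension $n$, let $0<p<n$ with $2p\ne n$, and let $b=b_p(X)>0$. Then $b/(4e^2)\le\Sigma_p(X)\le B(n,p)\,b$.
\end{restated}

\begin{proof}
The upper bound is \eqref{A1} for the fundamental class. For the lower bound, put $q=n-p$. By symmetry we may assume $p<q$. Apply Lemma~\ref{siegel} to $L=H_p(X,\ZZ)_\RR$, and let $\nu$ be the $\ell^1$ norm in the basis $(x_i)$.

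By a theorem of Serre, every integral class of degree $q$ on a finite complex of dimension less than $2q$ has a positive multiple which is pulled back from $S^q$, see \cite[Chapter V]{Se} and \cite[Chapter II]{T}. Apply this to the Poincar\'e duals of integer multiples of the $x_i$, and take preimages of regular values. We obtain oriented $p$-dimensional submanifolds $M_i$ with trivial normal bundles and $[M_i]=N_ix_i$, where $N_i>0$. Since $q\ge2$, we can make each $M_i$ connected by framed surgeries along arcs. Since $2p<n$, we can make the $M_i$ disjoint.

Give $M_i$ a metric of volume $N_i=\nu([M_i])$. Lemma~\ref{tubes} provides a metric $g_0$ on $X$ with $\stsys_p(g_0)\ge b/(2e)$, in which the $M_i$ have disjoint product neighbourhoods $M_i\times D_i$. Here $D_i$ is a Euclidean $q$-disc, with volume form $du$.

Choose smooth functions $\chi_i\ge0$, compactly supported in the interior of $D_i$, with $\int\chi_i\,du=1/N_i$. For $t>0$ define $g_t$ by multiplying the metric of each factor $D_i$ by $(1+t\chi_i)^{2/q}$. Then $g_t\ge g_0$, and so
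\[
\stsys_p(g_t)\ge\frac b{2e},\qquad\vol_n(g_t)=\vol_n(g_0)+bt .
\]

Let $\eta_i$ be the pullback of $t\chi_i\,du$ to $M_i\times D_i$, extended by zero. It is a closed form of $g_t$-comass at most $1$. Its period on $y\in H_q(X,\RR)$ is $\pm(t/N_i)[M_i]\cdot y=\pm t\,x_i\cdot y$. The supports of the $\eta_i$ are disjoint, so every sum $\sum\pm\eta_i$ also has comass at most $1$. Hence
\[
\|y\|\ge t\sum_i|x_i\cdot y| .
\]
If $y$ is a nonzero integer class, intersection with $y$ is a nonzero element of $L^*$. It follows that $\stsys_q(g_t)\ge tb/(2e)$. Letting $t\to\infty$, we get $\Sigma_p(X)\ge b/(4e^2)$.
\end{proof}

\section{Estimates in the middle dimension}

In this section $X$ is oriented and has dimension $n=2p$, where $p\ge2$. We put $V=H_p(X,\RR)$ and $L=H_p(X,\ZZ)_\RR$, and assume $b=b_p(X)>0$. The cup product form is a tensor $T_X\in L\otimes L$. For a norm $\nu$ on $V$, its projective norm is
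\[
\|T_X\|_\nu=\inf\Bigl\{\sum_l\nu(u_l)\nu(v_l):T_X=\sum_lu_l\otimes v_l,\ \ u_l,v_l\in V\Bigr\}.
\]

\begin{proposition}\label{real}
For every norm $\nu$ on $V$,
\[
\Sigma_p(X)\ge\frac{2\,\lambda_1(L,\nu)^2}{\|T_X\|_\nu}.
\]
\end{proposition}

\begin{proof}
Fix $A>\|T_X\|_\nu$. Take a nearly optimal decomposition of $T_X$ and approximate its vectors by rational ones. The error is a small rational tensor, which we expand in a basis of $L\otimes L$. This gives a finite decomposition
\[
T_X=\sum_lc_l\,u_l\otimes v_l,\qquad\sum_l|c_l|\,\nu(u_l)\nu(v_l)<A,
\]
with $c_l\in\QQ$ and $u_l,v_l\in L\setminus\{0\}$.

The Eilenberg--Mac\,Lane space $K=K(L,p)$ has a model with finite skeleta, and $H^*(K,\RR)$ is generated by its classes of degree $p$. Embed a polyhedral model of the $(n+1)$-skeleton in a Euclidean space of large dimension, and let $Y$ be the boundary of a smooth regular neighbourhood. Then $\dim Y>2n$, and there is an $(n+1)$-connected map $Y\to K$. Thus $Y$ is simply connected, $H_p(Y,\ZZ)=L$, and $H^n(Y,\RR)$ is spanned by products of two classes of degree $p$. Moreover, if $M$ is an $n$-manifold, every homomorphism $H_p(M,\ZZ)\to L$ is induced by a map $M\to K$, and hence by a map $M\to Y$.

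By general position there are disjoint embedded copies $M_l\subset Y$ of $S^p\times S^p$ whose two factors represent $u_l$ and $v_l$. Give $M_l$ the product of round metrics of volumes $\nu(u_l)$ and $\nu(v_l)$, with volume forms $\theta'$ and $\theta''$. The harmonic representative of $\alpha|_{M_l}$ is
\[
\frac{[u_l,\alpha]}{\nu(u_l)}\,\theta'+\frac{[v_l,\alpha]}{\nu(v_l)}\,\theta'' .
\]
Both coefficients have absolute value at most $\nu^*(\alpha)$. Let $w=(w_1,\dots,w_p)$ be an orthonormal frame, with components $w_i=w_i'+w_i''$ along the two factors. As $p\ge2$, Hadamard's inequality gives
\[
|\theta'(w)|+|\theta''(w)|\le|w_1'||w_2'|+|w_1''||w_2''|\le1 .
\]
So Lemma~\ref{tubes} applies. We obtain a metric on $Y$ whose stable norm on $V$ is at least $\nu$, and in which $M_l$ has volume $\nu(u_l)\nu(v_l)$.

Let $s$ be a positive integer such that all $sc_l/2$ are integers. Choose $f_s:X\to Y$ inducing multiplication by $s$ on $L$. For $\alpha,\beta\in H^p(Y,\RR)=V^*$ we have $[f_{s*}[X],\alpha\cup\beta]=s^2T_X(\alpha,\beta)$, while
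\[
\sum_lc_l\,[M_l,\alpha\cup\beta]=T_X(\alpha,\beta)+(-1)^pT_X(\beta,\alpha)=2T_X(\alpha,\beta).
\]
Hence $f_{s*}[X]$ and $\sum_l\frac12s^2c_l[M_l]$ differ by a torsion class. There are finitely many such classes, so $\vol_n(f_{s*}[X])\le\frac12s^2A+C$ with $C$ independent of $s$.

Lemma~\ref{pull} now gives metrics on $X$ with volume at most $\frac12s^2A+C+1$ and stable $p$-systole at least $s\lambda_1(L,\nu)$. Let $s\to\infty$, and then let $A\to\|T_X\|_\nu$.
\end{proof}

For an indefinite form we shall find a good norm by applying an isometry of the form to the $\ell^1$ norm. Katz \cite{K} used a dilation of a hyperbolic plane to remove a short vector. We compose such a dilation with a random unipotent isometry.

\begin{lemma}\label{eichler}
Let $x\cdot y$ be a unimodular symmetric bilinear form on $\ZZ^N$, $N\ge1$. There is a linear automorphism $G$ of $\RR^{N+2}$, preserving the quadratic form $(x,a,c)\mapsto x\cdot x+2ac$, such that $|Gv|_1\ge N/16$ for all nonzero $v\in\ZZ^{N+2}$.
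\end{lemma}

\begin{proof}
Put $r=N/16$. Let $R$ be the number of integer points in the ball $\{x\in\RR^N:|x|_1<r\}$, and let $W$ be its volume. Then
\[
R\le3^r\sum_{x\in\ZZ^N}3^{-|x|_1}=3^r2^N,\qquad W=\frac{(2r)^N}{N!}\le\Bigl(\frac e8\Bigr)^N .
\]
Since $3^{1/16}e/4<3/4$, we have
\begin{equation}\label{RW}
2r^2RW\le\frac{N^2}{128}\Bigl(\frac34\Bigr)^N<\frac12 .
\end{equation}

Set $\varepsilon=1/(2rR)$, choose $u$ uniformly at random in $[0,1)^N$, and define
\[
G(x,a,c)=\Bigl(x+au,\ \varepsilon a,\ \varepsilon^{-1}\bigl(c-x\cdot u-\tfrac a2\,u\cdot u\bigr)\Bigr).
\]
Expanding shows that $G$ preserves the quadratic form. Suppose $|Gv|_1<r$ for a nonzero integer vector $v=(x,a,c)$. Changing the sign of $v$, we may assume $a\ge0$.

If $a>0$, then $a<r/\varepsilon$, and $au$ lies within $\ell^1$ distance $r$ of $\ZZ^N$. For fixed $a$, the point $au$ is uniformly distributed modulo $\ZZ^N$. So this case has probability at most $rW/\varepsilon=2r^2RW$.

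If $a=0$ and $x\ne0$, then $|x|_1<r$, and $x\cdot u$ lies within $\varepsilon r$ of an integer. For fixed $x$, the number $x\cdot u$ is uniformly distributed modulo $1$. There are at most $R/2$ pairs $\pm x$, so this case has probability at most $R\varepsilon r=\frac12$.

The case $a=0$, $x=0$ cannot occur, because $1/\varepsilon>r$. By \eqref{RW} the total probability is less than $1$.
\end{proof}

For the upper bounds we need one more inequality. Let $\omega$ be the harmonic representative of a nonzero integer class $\alpha$ of degree $p$. Applying \eqref{Q2} to a fundamental cycle, we get
\begin{equation}\label{L2}
\stsys_p(g)^2\le\|\PD\alpha\|^2\le B(n,p)\,\vol_n(g)\int_X\omega\wedge*\omega .
\end{equation}

\begin{restated}{Theorem \ref{D} for $2p=n$}
Let $X$ be orientable of dimension $n=2p\ge4$, with $b_p(X)>0$. Then $\rho_p(X)/648\le\Sigma_p(X)\le B(n,p)\,\rho_p(X)$.
\end{restated}

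\begin{proof}
If the intersection form is not definite, the upper bound follows from \eqref{A1}. If it is definite, the Hodge star acts on harmonic $p$-forms by a fixed sign. The integral in \eqref{L2} is then $|\PD\alpha\cdot\PD\alpha|$, and the upper bound follows by minimizing over $\alpha$.

For the lower bound we apply Proposition~\ref{real} in three cases.

\smallskip\noindent\emph{Skew-symmetric forms.}
Here $b=2d$. A symplectic basis gives a splitting $L=\Lambda\oplus\Lambda^*$ with $\Lambda$ of rank $d$, such that
\[
T_X=\sum_{i=1}^d(x_i\otimes\xi_i-\xi_i\otimes x_i)
\]
for every basis $(x_i)$ of $\Lambda\otimes\RR$ with dual basis $(\xi_i)$. Take the basis from Lemma~\ref{siegel}, and let $\nu$ be the $\ell^1$ norm in the basis $x_1,\dots,x_d,\xi_1,\dots,\xi_d$. Then $\lambda_1(L,\nu)\ge d/(2e)$ and $\|T_X\|_\nu\le2d$. Hence $\Sigma_p(X)\ge b/(8e^2)$.

\smallskip\noindent\emph{Indefinite symmetric forms.}
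We use the classification of indefinite unimodular forms \cite[Chapter II]{MH}. It gives an identification $L=\ZZ^b$ in which the matrix of $T_X$ is block diagonal. Each block is $(\pm1)$, or $H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, or plus or minus the Cartan matrix of $E_8$. If $b\ge3$, the last block can be taken to be $H$. The absolute values of the entries of an $E_8$ block add up to $30$, so those of the whole matrix add up to at most $4b$.

The intersection form has the inverse matrix. If a linear map $G$ preserves it, then $G\otimes G$ fixes $T_X$. Therefore the norm $\nu(v)=|Gv|_1$ satisfies $\|T_X\|_\nu\le4b$.

For $b\le18$ take $G$ to be the identity. For $b>18$ take $G$ from Lemma~\ref{eichler}, with $N=b-2$. In both cases $\lambda_1(L,\nu)\ge b/18$. Hence $\Sigma_p(X)\ge b/648$.

\smallskip\noindent\emph{Definite forms.}
Reversing the orientation if necessary, assume that the form is positive. Write $|v|^2=v\cdot v$ and $\rho=\rho_p(X)$. Let $(e_i)$ be a uniformly random orthonormal basis of $V$, and let $\nu$ be the $\ell^1$ norm in this basis. Since $T_X=\sum e_i\otimes e_i$, we have $\|T_X\|_\nu\le b$.

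Let $\theta$ be a uniformly random unit vector of $\RR^b$. The cone from the origin over $\{\theta:|\theta|_1\le a\}$ lies in the $\ell^1$ ball of radius $a$. The Euclidean unit ball contains a cube of side $2/\sqrt b$. Comparing volumes gives
\[
\operatorname{Prob}(|\theta|_1\le a)\le\frac{(2a)^b/b!}{(2/\sqrt b)^b}\le\Bigl(\frac{ea}{\sqrt b}\Bigr)^b .
\]

Call $v\in L\setminus\{0\}$ short if $\nu(v)\le\sqrt{b\rho}/30$. For $i\ge0$ consider the shell $2^i\sqrt\rho\le|v|<2^{i+1}\sqrt\rho$. Packing balls of radius $\sqrt\rho/2$ shows that it contains at most $(2^{i+2}+1)^b\le(5\cdot2^i)^b$ lattice points. Each of them is short with probability at most $(2^{-i}e/30)^b$.

Since $\nu\ge|\ |$, only shells with $2^i\le\sqrt b$ can contain short vectors, and there are at most $b$ such shells. The probability that a short vector exists is thus at most $b(e/6)^b<1$. For a suitable basis, then, $\lambda_1(L,\nu)\ge\sqrt{b\rho}/30$. Hence $\Sigma_p(X)\ge\rho/450$.
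\end{proof}

\section{Two sharp constants in dimension four}

For the simplest intersection forms, Proposition~\ref{real} with the maximum norm meets the upper bound \eqref{L2}.

\begin{restated}{Theorem \ref{E}}
If $X$ is $S^2\times S^2$, or a connected sum of $b\ge1$ copies of $\CP^2$, then $\Sigma_2(X)=2$.
\end{restated}

\begin{proof}
Let $\nu$ be the maximum norm in the standard basis of $L=H_2(X,\ZZ)$, so that $\lambda_1(L,\nu)=1$. For the connected sum,
\[
T_X=2^{-b}\sum_{u\in\{\pm1\}^b}u\otimes u .
\]
For $S^2\times S^2$,
\[
T_X=\tfrac12(1,1)\otimes(1,1)-\tfrac12(1,-1)\otimes(1,-1).
\]
In both cases $\|T_X\|_\nu\le1$, and Proposition~\ref{real} gives $\Sigma_2(X)\ge2$.

For the converse, recall that $B(4,2)=2$. By \eqref{L2} it suffices to find, for each metric, a nonzero integer class whose harmonic representative has $L^2$ norm at most $1$. On the connected sum all harmonic $2$-forms are self-dual, so a standard generator has norm exactly $1$.

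On $S^2\times S^2$, let $\omega_+$ and $\omega_-$ be a self-dual and an anti-self-dual harmonic form, each of $L^2$ norm $1$. The two standard generators of $H^2$ have square zero and product one. Their harmonic representatives are therefore, in some order, $a(\omega_++\omega_-)$ and $c(\omega_+-\omega_-)$, with $2ac=1$. The product of their $L^2$ norms is $2|ac|=1$, so one of the two norms is at most $1$.
\end{proof}

\end{document}
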